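\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf\Large Haj\'os' Conjecture with Nearly Optimal Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contrary to a conjecture of Haj\'os, a graph with no $K_{s+1}$-subdivision may need $\Omega(s^2/\log s)$ colors in a proper coloring. Liu and Wood showed that $4s-5$ colors suffice if monochromatic components may have size up to an unspecified function of $s$ (the \emph{clustering}). We determine the best possible clustering up to a polylogarithmic factor, and at the same time reduce the number of colors to $(1+o(1))s$. For large $s$, every graph with no $K_{s+1}$-subdivision is:
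\begin{enumerate}
\item $(1+o(1))s$-choosable with clustering $s(\log s)^{O(1)}$;
\item $k$-choosable with clustering $O(\lceil s^2/k\rceil\log^{10}s)$ for every $k\geq(1+\eps)s$, where $\eps>0$ is fixed;
\item $\lceil s+s^{11/12}\rceil$-choosable with clustering $s^2$.
\end{enumerate}
With fewer than $s$ colors the clustering is unbounded, and with $O(s)$ colors it is $\Omega(s)$. So the first result is nearly optimal in both parameters, and the second gives the whole trade-off between them up to a polylogarithmic factor. The proof does not use the Graph Minor Structure Theorem.
\end{abstract}

\section{Introduction}

Haj\'os' conjecture asserts that $s$ colors suffice to properly color any graph that has no subdivision of $K_{s+1}$. It holds for $s\leq3$ by a theorem of Dirac~\cite{Dirac}, and Catlin~\cite{Catlin} showed that it fails for every $s\geq6$. Erd\H{o}s and Fajtlowicz~\cite{EF} found counterexamples with chromatic number $\Omega(s^2/\log s)$. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved an upper bound of $O(s^2)$, which Liu and Luo~\cite{LL} recently improved to the optimal $O(s^2/\log s)$.

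Far fewer colors are needed if the coloring does not have to be proper. A \emph{monochromatic component} of a colored graph is a component of the subgraph induced by one color class. The coloring has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices; see \cite{Wood} for a survey. Liu and Wood~\cite{LW} proved that, for $s\geq2$, graphs with no $K_{s+1}$-subdivision are $(4s-5)$-colorable with clustering bounded by a function of $s$. Their argument rests on structure theorems for excluded minors and subdivisions. They do not evaluate the function, but observe that it must be $\Omega(s/\log s)$.

This leaves a basic question: with about $s$ colors, as Haj\'os proposed, how close to proper can the coloring be? Our main result answers it up to a polylogarithmic factor. It also holds for list coloring, which is defined in Section~\ref{sec:list}.

\begin{theorem}\label{main}
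There is an absolute constant $C$ such that the following holds for every integer $s\geq C$, every $\eps\in[s^{-1/12},1]$ and every integer $k\geq(1+\eps)s$. Every graph with no $K_{s+1}$-subdivision is $k$-choosable with clustering
\[
\left\lceil C\,\frac{s^2}{k}\Big(\frac{\log s}{\eps}\Big)^{10}\right\rceil .
\]
\end{theorem}

The choices $\eps=1/\log s$ and $\eps=s^{-1/12}$ give the following.

\begin{corollary}\label{cor}
For all sufficiently large $s$, every graph with no $K_{s+1}$-subdivision is $\lceil s+s/\log s\rceil$-choosable with clustering $O(s\log^{20}s)$, and is $\lceil s+s^{11/12}\rceil$-choosable with clustering $s^2$.
\end{corollary}

Neither parameter can be improved much. Graphs of treewidth $s-1$ have no $K_{s+1}$-subdivision and are not $(s-1)$-colorable with bounded clustering; see \cite{Wood}. As for the clustering, the random graphs of Erd\H{o}s and Fajtlowicz give the next bound.

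\begin{proposition}\label{lower}
There is a constant $c>0$ such that for all sufficiently large $s$, some graph $G$ with no $K_{s+1}$-subdivision has the following property. For every $k\leq cs^2/\log s$, every $k$-coloring of $G$ has a monochromatic component with at least $cs^2/k$ vertices.
\end{proposition}

Thus for fixed $\eps>0$ and all $k\geq(1+\eps)s$, the least clustering achievable with $k$ colors is within a polylogarithmic factor of $\lceil s^2/k\rceil$. The $O(s)$ bound for clustered coloring and the nearly quadratic bound for proper coloring are the two ends of this trade-off.

The first step of the proof is a structural result that may be useful elsewhere. The bound $s-1$ in it cannot be lowered, because $(s-1)$-regular $(s-1)$-connected graphs can have arbitrarily large clique minors when $s\geq4$.

\begin{theorem}\label{structure}
For every $s\in\mathbb N$ there is an integer $h=O(s^{17})$ such that every non-empty graph $G$ with no $K_{s+1}$-subdivision has a non-empty set $I\subseteq V(G)$ for which $|N_G(I)|\leq s-1$ and $G[I]$ has no $K_h$-minor.
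\end{theorem}

This is related to the structure theorems of Grohe and Marx~\cite{GM} and of Liu and Thomas~\cite{LT}. What matters here is that the cut has exactly the right order while $h$ is only polynomial in $s$.

We now compare our results with earlier work. For graphs with no $K_{s+1}$-\emph{minor}, van den Heuvel and Wood~\cite{vdHW} obtained $2s$ colors with clustering $O(s)$, and Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} obtained $s$ colors with bounded clustering. For subdivisions, Liu and Luo~\cite{LL} reduce proper coloring to graphs with $s^2(\log s)^{O(1)}$ vertices. Their reduction costs a constant factor and $O(s^2/\log s)$ further colors, neither of which we can afford. Our Lemma~\ref{layers} strengthens one of its steps. Theorem~\ref{main} has two limitations: it requires $s$ to be large, and it says nothing when $s\leq k<s+s^{11/12}$. We have not optimized the exponents.

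Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:minor} proves Theorem~\ref{structure}, which reduces the problem to coloring $G[I]$. Section~\ref{sec:sets} shows that if most degrees exceed $(1+\eps)s$, then a $(\log s/\eps)^{-O(1)}$ fraction of the vertices induces a graph with components of size $O(s^2)$. Section~\ref{sec:layers} divides $I$ into levels and small regions. Section~\ref{sec:color} uses these to order the vertices so that the low-degree vertices and the small components can share the same $(1+O(\eps))s$ colors.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are natural, and $[n]:=\{1,\dots,n\}$. For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N_G[X]:=X\cup N_G(X)$. We call $X$ \emph{connected} if $G[X]$ is connected. A \emph{separation} of $G$ is a pair $(A,A')$ with $A\cup A'=V(G)$ and no edge between $A-A'$ and $A'-A$. Its \emph{order} is $|A\cap A'|$. A \emph{$K_h$-model} consists of $h$ disjoint connected \emph{branch sets}, every two of which are joined by an edge. Throughout the paper,
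\[
t:=s+1,
\]
and all constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ in the proofs are absolute.

\subsection{List Coloring}\label{sec:list}

A graph $G$ is \emph{$k$-choosable with clustering $c$} if, whenever each vertex $v$ is given a list $L(v)$ of $k$ colors, $G$ has a coloring with clustering $c$ in which each vertex receives a color from its list.

\subsection{Known Results}

\begin{theorem}[\cite{BT,KS}]\label{density}
Every $n$-vertex graph with no $K_h$-subdivision has $O(h^2n)$ edges.
\end{theorem}

\begin{theorem}[\cite{AST}]\label{separator}
Every $n$-vertex graph with no $K_h$-minor has a separation $(A,A')$ of order at most $h^{3/2}\sqrt n$ with $|A-A'|\leq2n/3$ and $|A'-A|\leq2n/3$.
\end{theorem}

\begin{theorem}[{\cite[(5.4)]{RS}}]\label{linking}
Let $Y\subseteq V(G)$, and fix a $K_h$-model in $G$ with $h\geq\frac32|Y|$. Suppose that there is no separation $(A,A')$ of order less than $|Y|$ such that $Y\subseteq A$ and $A$ is disjoint from some branch set. Then for every partition of $Y$ into non-empty sets $Y_1,\dots,Y_n$, there are disjoint connected sets $T_1,\dots,T_n$ with $T_i\cap Y=Y_i$.
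\end{theorem}

The next statement is the case of balls of radius 2 in the padded decomposition theorem of Conroy and Filtser.

\begin{theorem}[{\cite[Theorem~1]{CF}}]\label{padded}
For every $h\geq2$ there is an integer $\Delta=O(\log h)$ such that every graph $F$ with no $K_h$-minor has a random partition of its vertex set with the following properties. Any two vertices in the same part are at distance at most $\Delta$ in $F$. For each vertex $v$, with probability at least $\frac12$, all vertices within distance $2$ of $v$ lie in one part.
\end{theorem}

\begin{theorem}[\cite{Haxell}]\label{haxell}
Let $\mathcal H_1,\dots,\mathcal H_n$ be families of non-empty sets of size at most $w$. Suppose that for every non-empty $J\subseteq[n]$ and every set $U$ with $|U|\leq2w|J|$, some member of $\bigcup_{i\in J}\mathcal H_i$ is disjoint from $U$. Then there are pairwise disjoint sets $P_i\in\mathcal H_i$, for $i\in[n]$.
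\end{theorem}

We also use the Lov\'asz Local Lemma and the Chernoff bounds. The latter say that a sum of independent indicator variables with mean at least $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and that one with mean at most $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$.

\subsection{Two Consequences}

For single vertices in place of connected sets, the following argument appears in \cite{EKKOS,OOW,LL}.

\begin{lemma}\label{counting}
Suppose that every $n$-vertex graph with no $K_t$-subdivision has at most $dn$ edges. Let $G$ have no $K_t$-subdivision, and let $X\subseteq V(G)$. If $C_1,\dots,C_m$ are disjoint connected subsets of $V(G)-X$, each with at least $t$ neighbors in $X$, then $m\leq d|X|$.
\end{lemma}

\begin{proof}
Assign to each $C_i$ in turn a pair of its neighbors in $X$ that has not been assigned before. The assigned pairs form a graph on $X$, and $G$ contains a subdivision of this graph. So it has no $K_t$-subdivision. In particular it has no $K_t$ subgraph, so a new pair is always available. At the end it has $m$ edges.
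\end{proof}

\begin{lemma}\label{sparse}
Let $F$ be a graph with no $K_h$-minor and maximum degree at most $\ell$, where $\ell\geq2$. Let $\Delta$ be as in Theorem~\ref{padded}, and let $r:=\lceil(\Delta+1)\log_2\ell\rceil+2$. Then $V(F)$ has a partition such that vertices in the same part are at distance at most $\Delta$ in $F$, and $N_F[v]$ meets at most $r$ parts for each vertex $v$.
\end{lemma}

\begin{proof}
For $P\subseteq V(F)$, let $p_P$ be the probability that $P$ is a part of the random partition in Theorem~\ref{padded}. For each $i\in[r]$ and each $P$ with $p_P>0$, take an independent exponential random variable of rate $p_P$. Among the sets containing $v$, let $P_i(v)$ be the one whose $i$-th variable is smallest. Since $\sum_{P\ni v}p_P=1$, we have $P_i(v)=P$ with probability $p_P$. Say $v$ \emph{succeeds} at $i$ if $P_i(v)$ contains every vertex within distance 2 of $v$. This has probability at least $\frac12$. If $u$ and $v$ are within distance 2 and both succeed at $i$, then $P_i(u)$ and $P_i(v)$ both contain $u$ and $v$, so they are equal.

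The event that $v$ never succeeds has probability at most $2^{-r}$. It is mutually independent of the corresponding events for the vertices at distance more than $\Delta$ from $v$. At most $\ell^{\Delta+1}$ vertices are within distance $\Delta$ of $v$, so by the Local Lemma we may assume that every vertex succeeds at some $i$. Partition the vertices according to the pair $(i,P_i(v))$, where $i$ is the first index at which $v$ succeeds. Each $N_F[v]$ meets at most one part for each $i$.
\end{proof}

\section{Excluding a Clique Minor}\label{sec:minor}

To prove Theorem~\ref{structure}, we choose branch vertices one at a time and connect them through a large clique model. The difficulty is that two vertices may each be well connected to the model and yet compete for the same paths. Claim~\ref{good} overcomes this by averaging over many candidates.

\begin{proof}[Proof of Theorem~\ref{structure}]
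Define
\[
\kappa:=4t^2,\qquad y:=2t\kappa,\qquad m:=3y\kappa,\qquad q:=30\kappa^2m^2,\qquad h:=3yq .
\]
Then $h=O(s^{17})$. Let $I$ be an inclusion-minimal non-empty set with $|N_G(I)|\leq s-1$; it exists since $V(G)$ qualifies. Let $B:=N_G(I)$. Suppose for a contradiction that $G[I]$ has a $K_h$-model, and fix one.

Call $C\subseteq V(G)$ \emph{small} if $N_G[C]$ is disjoint from some branch set. A small set $C$ contains no branch set, so every branch set that meets $N_G[C]$ meets $N_G(C)$. Hence:
\begin{itemize}
\item[(S1)] Every subset of a small set is small.
\item[(S2)] If $C$ is small, then $N_G[C]$ meets at most $|N_G(C)|$ branch sets.
\item[(S3)] If $C_1,\dots,C_n$ are small and $\sum_i|N_G(C_i)|<h$, then $\bigcup_iC_i$ is small.
\end{itemize}

Call a vertex \emph{major} if it lies in no small set $C$ with $|N_G(C)|<\kappa$. Let $Z$ consist of $t$ major vertices if there are that many, and of all major vertices otherwise. Let $G':=G-Z$. For the rest of this proof, neighborhoods without a subscript are taken in $G'$, and small sets are subsets of $V(G')$ unless stated otherwise. For such sets, $|N_G(C)|\leq|N(C)|+t$.

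For $Y,C\subseteq V(G')$, define
\[
g_Y(C):=|N(C)|-|Y\cap N[C]|=|N[C]-Y|-|C| .
\]
The second expression shows that $g_Y$ is submodular. Call $Y$ \emph{free} if $g_Y(C)\geq0$ for every small set $C$. The empty set is free.

\begin{claim}\label{majors}
There are disjoint sets $Y_z\subseteq N_G(z)-Z$, for $z\in Z$, each of size $s$, whose union is free.
\end{claim}

\begin{proof}
Let $Y$ be free with $|Y|<t^2$, and let $z\in Z$. It suffices to find $x\in N_G(z)-(Z\cup Y)$ such that $Y\cup\{x\}$ is free. Suppose there is none. Then each such $x$ lies in $N[C_x]$ for some small set $C_x$ with $g_Y(C_x)=0$. If $C$ is small and $g_Y(C)=0$, then $|N(C)|\leq|Y|$. So by (S3) the union of two such sets is small, and by submodularity and (S1) it also has $g_Y=0$. Hence $C:=\bigcup_xC_x$ is small and $|N(C)|\leq|Y|$.

Now $N_G[C\cup\{z\}]\subseteq N[C]\cup Y\cup Z$. By (S2), $C\cup\{z\}$ is a small subset of $V(G)$, and it has at most $2t^2+t<\kappa$ neighbors in $G$. This is impossible since $z$ is major.
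\end{proof}

For the next two claims, assume that $|Z|<t$. Then every vertex of $G'$ lies in a small set $C$ with $|N_G(C)|<\kappa$. (Such a set contains no major vertex, so it does lie in $V(G')$.) Let $T$ consist of one vertex from each branch set that is disjoint from $Z$.

For $S\subseteq V(G')$ and $v\in T-S$, let $\mu_S(v)$ be the minimum of $|N(C)-S|$ over all small sets $C$ with $v\in C$ and $C\cap S=\emptyset$. Let $E_S(v)$ be an inclusion-minimal set attaining this minimum; it is connected. Write $\mu(v):=\mu_\emptyset(v)$. Since $N(C-S)-S\subseteq N(C)$ for every $C$, we have $\mu_S(v)\leq\mu(v)<\kappa$.

\begin{claim}\label{robust}
If $|S|\leq m$, then all but at most $13\kappa m^2$ vertices $v\in T$ satisfy $v\notin S$ and $|N(E_S(v))|=\mu_S(v)=\mu(v)$.
\end{claim}

\begin{proof}
Write $E_v:=E_S(v)$. If $N(E_v)\cap S=\emptyset$, then $\mu(v)\leq|N(E_v)|=\mu_S(v)\leq\mu(v)$. So it suffices to show that for each $x\in S$, the set $T_x:=\{v\in T-S:x\in N(E_v)\}$ has at most $12\kappa m$ elements.

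We have $|N_G(E_v)|\leq\kappa+m+t\leq3m$. By (S2), $N[E_v]$ contains at most $3m$ vertices of $T$, one of which is $v$. A digraph with maximum out-degree less than $3m$ has a stable set containing a $1/(6m)$ fraction of its vertices. So there is $T'\subseteq T_x$ with $|T'|\geq|T_x|/(6m)$ such that $u\notin N[E_v]$ for all distinct $u,v\in T'$.

We show that $E_u$ and $E_v$ are disjoint for such $u,v$, by the uncrossing argument used for isolating cuts~\cite{LP}. We have
\[
N(E_u-N[E_v])\subseteq(N(E_u)-E_v)\cup(N(E_v)\cap E_u),
\]
and the same holds with $u$ and $v$ exchanged. Therefore
\[
|N(E_u-N[E_v])-S|+|N(E_v-N[E_u])-S|\leq\mu_S(u)+\mu_S(v).
\]
The sets $E_u-N[E_v]$ and $E_v-N[E_u]$ contain $u$ and $v$ respectively, so both attain their minima. By minimality, $E_u\cap N[E_v]=\emptyset$.

Let $C$ be a small set containing $x$ with $|N_G(C)|<\kappa$. For $v\in T'$, the connected set $E_v$ meets $N_G[C]$, so it meets $N_G(C)$ or lies in $C$. The former holds for fewer than $\kappa$ vertices $v$ by disjointness, and the latter for fewer than $\kappa$ by (S2). So $|T'|<2\kappa$, as required.
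\end{proof}

Let $T_0$ be the set of vertices satisfying the conclusion of Claim~\ref{robust} for $S=B-Z$. Then $|T_0|\geq h-t-13\kappa m^2\geq q+y$. For $v\in T_0$, let $D_v:=E_{B-Z}(v)$. This set is connected, small and disjoint from $B$, so it is a proper subset of $I$. Also $|N(D_v)|=\mu(v)$.

\begin{claim}\label{good}
Let $Y$ be free with $|Y|\leq y$. Among any $q$ vertices of $T_0$ there is a vertex $v$ such that $N[D_v]\cap Y=\emptyset$ and $Y\cup N(D_v)$ is free.
\end{claim}

\begin{proof}
Write $g:=g_Y$. We first show that one of the $q$ vertices, say $v$, satisfies
\begin{equation}\label{eq:good}
g(C)\geq\mu(v)\quad\text{for every small set $C$ containing $v$.}
\end{equation}
Suppose instead that each of them lies in a small set $C_v$ with $g(C_v)\leq\mu(v)-1$. Sums over $v$ below range over these $q$ vertices. For $i\geq1$, let $U_i$ be the set of vertices that lie in at least $i$ of the sets $C_v$. Since $|N_G(C_v)|\leq\kappa+y+t\leq2y$, every $U_i$ is small by (S3) and (S1). So $g(U_i)\geq0$.

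For $W\supseteq Y$, let $g^W(C):=|(N[C]\cap W)-Y|-|C\cap W|$. Then
\[
g(C)=g^W(C)+|N(C)-W| .
\]
A vertex of $N[U_i]$ lies in $N[C_v]$ for at least $i$ vertices $v$, and $\sum_i|U_i\cap W|=\sum_v|C_v\cap W|$. Hence
\begin{equation}\label{eq:levels}
\sum_{i\geq1}g^W(U_i)\leq\sum_vg^W(C_v).
\end{equation}
With $W=V(G')$, this gives $\sum_ig(U_i)\leq q\kappa$. Since $q/(2y)$ is an integer, there is $j\leq q/(2y)$ with $g(U_j)\leq2y\kappa$. Let $S:=N(U_j)\cup Y$ and $W:=N[U_j]\cup Y$. Then $|S|\leq2y\kappa+2y\leq m$.

For $i\geq j$ we have $N[U_i]\subseteq W$, so $g^W(U_i)=g(U_i)\geq0$. For $i<j$ we have $N[U_i]\supseteq W-Y$, so $g^W(U_i)\geq-|Y|$. Thus \eqref{eq:levels} gives $\sum_vg^W(C_v)\geq-jy\geq-q/2$, and so
\begin{equation}\label{eq:outer}
\sum_v|N(C_v)-W|\leq\sum_v(\mu(v)-1)+\frac q2=\sum_v\mu(v)-\frac q2 .
\end{equation}

If $v\notin W$, then $C_v-W$ is a small set that contains $v$ and avoids $S$. It has no neighbor in $U_j$, so $N(C_v-W)-S\subseteq N(C_v)-W$. Hence $|N(C_v)-W|\geq\mu_S(v)$. By (S2), $U_j$ contains at most $m+t$ vertices of $T$. So by Claim~\ref{robust}, $|N(C_v)-W|\geq\mu(v)$ for all but at most $14\kappa m^2$ vertices $v$. The left side of \eqref{eq:outer} is therefore at least $\sum_v\mu(v)-14\kappa^2m^2$. This contradicts the choice of $q$, and proves \eqref{eq:good} for some $v$.

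Taking $C=D_v$ in \eqref{eq:good} gives $N[D_v]\cap Y=\emptyset$. Let $Y':=Y\cup N(D_v)$, and suppose that $g_{Y'}(C)<0$ for a small set $C$. Then $|N(C)|<y+\kappa$, so $C\cup D_v$ is small by (S3). Since $N(C\cup D_v)\subseteq N(C)\cup(N(D_v)-N[C])$,
\[
g(C\cup D_v)\leq g(C)+\mu(v)-|N(D_v)\cap N[C]|=g_{Y'}(C)+\mu(v)<\mu(v).
\]
This contradicts \eqref{eq:good}, so $Y'$ is free.
\end{proof}

We now build a $K_t$-subdivision. Start with $Y:=\bigcup_{z\in Z}Y_z$ and $X:=\emptyset$. While $|X|<t-|Z|$, use Claim~\ref{good} to choose $v\in T_0-\bigcup_{u\in X}D_u$, add $v$ to $X$, and add $N(D_v)$ to $Y$. This is possible because $|Y|\leq ts+t\kappa\leq y$ throughout, and because the sets $D_u$ contain at most $t(\kappa+t)\leq y$ vertices of $T$ by (S2). For each earlier $u$, the connected set $N[D_v]$ avoids $N(D_u)$ and contains $v\notin D_u$, so it avoids $N[D_u]$. At the end, $Y$ is free, and the sets $Y_z$ ($z\in Z$) and $N[D_v]$ ($v\in X$) are pairwise disjoint.

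Let $v\in X$. By the minimality of $I$, every subset of $D_v$ containing $v$ has at least $s$ neighbors in $G$. So by Menger's theorem there are $s$ paths from $v$ to $N_G(D_v)$ that share only $v$ and have their interiors in $D_v$. Each ends in $Z$ or in $N(D_v)$. Use those ending in $Z$ to join $v$ to their ends, and call the ends of the others the \emph{terminals} of $v$. The terminals of $z\in Z$ are the vertices of $Y_z$. Each vertex of $X\cup Z$ has at least as many terminals as there are other vertices of $X\cup Z$ to which it is not yet joined. So we can choose, for each pair of vertices of $X\cup Z$ not yet joined, one terminal of each, with no terminal chosen twice. Partition $Y$ into these pairs of terminals and singletons.

Apply Theorem~\ref{linking} in $G'$, with the at least $h-t$ branch sets that avoid $Z$. To check its hypothesis, let $(A,A')$ be a separation of $G'$ such that $Y\subseteq A$ and $A$ avoids one of these branch sets. Then $C:=A-A'$ is small, and
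\[
|A\cap A'|\geq|N(C)|+|Y-N[C]|=|Y|+g_Y(C)\geq|Y| .
\]
So the pairs of terminals are joined by disjoint paths in $G'$ that meet $Y$ only at their ends. None of these paths enters a set $D_v$, since it would then have both ends in $N(D_v)$. We obtain a $K_t$-subdivision with branch vertices $X\cup Z$, a contradiction.
\end{proof}

\section{Large Sets with Small Components}\label{sec:sets}

From here until the end of the proof of Theorem~\ref{main}, we assume that $s$ is larger than a suitable absolute constant and that
\[
\tfrac14s^{-1/12}\leq\eps\leq\tfrac14 .
\]
Let $h$ be as in the proof of Theorem~\ref{structure}, and let $M:=12t^2$.

An $n$-vertex graph is an \emph{$\alpha$-expander} if $|N(P)|\geq\alpha|P|$ for every vertex set $P$ with $|P|\leq n/2$. Weak expanders have been used to find subdivisions since \cite{KS}, and Im, Kim, Kim and Liu~\cite{IKKL} showed that the expansion of small sets governs the size of the subdivision. Splitting a graph into overlapping expanders, and linking pairs by a hypergraph matching theorem, both follow Buci\'c and Montgomery~\cite{BM}. We start with a standard pruning lemma.

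\begin{lemma}\label{prune}
Let $0<\alpha\leq1$ and $m\geq0$, and suppose that $|N_H(P)|\geq\alpha|P|$ whenever $|P|\leq m$. For every $U\subseteq V(H)$ there is a set $U^+\supseteq U$ with $|U^+|\leq3|U|/\alpha$ such that $|N_{H-U^+}(P)|\geq\alpha|P|/2$ whenever $P\subseteq V(H)-U^+$ and $|P|\leq m-2|U|/\alpha$.
\end{lemma}

\begin{proof}
Let $P_0$ be a maximal subset of $V(H)-U$ with $|P_0|\leq m$ and $|N_H(P_0)-U|\leq\alpha|P_0|/2$. Then $\alpha|P_0|\leq|U|+\alpha|P_0|/2$, so $|P_0|\leq2|U|/\alpha$. Let $U^+:=U\cup P_0$. A set $P$ violating the conclusion could be added to $P_0$.
\end{proof}

\begin{lemma}\label{expander}
Let $0<\alpha\leq1$, let $H$ be an $\alpha$-expander with $n\geq1$ vertices, and let $\Lambda\geq2000\alpha^{-2}\eps^{-2}\log n$. Let $W\subseteq V(H)$ with $|W|\leq\eps n/40$. Suppose that every vertex outside $W$ has degree at least $(1+\eps)t$, and that $|N(P)|\geq\Lambda|P|$ for every $P\subseteq V(H)-W$ with $|P|\leq M$. Then $H$ contains a $K_t$-subdivision.
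\end{lemma}

\begin{proof}
The degree condition gives $\log n\geq1$. The set $V(H)-W$ has more vertices than neighbors, so it has more than $M$ vertices. Considering a subset of size $M$ shows that $n\geq\Lambda M$.

\begin{claim}\label{stars}
There are sets $Z\subseteq X\subseteq V(H)$ with $2t\leq|X|\leq4t$, and disjoint sets $Y_x\subseteq N(x)-(W\cup X)$ for $x\in X$, such that $|Y_z|=2t$ for $z\in Z$, and
\[
|Y_x|\leq2t\quad\text{and}\quad|Y_x|+|N(x)\cap Z|\geq(1+\eps/2)t\qquad\text{for }x\in X .
\]
\end{claim}

\begin{proof}
Start with $Z=Y'=\emptyset$. While $|Z|<2t$ and some vertex $z\notin Z$ has $4t$ neighbors outside $W\cup Z\cup Y'$, add $z$ to $Z$ and add these $4t$ neighbors to $Y'$. At the end, let $Y_z$ consist of $2t$ of the neighbors chosen for $z$ that are not in $Z$. If $|Z|=2t$, take $X:=Z$.

Otherwise let $R:=V(H)-(W\cup Z\cup Y')$. Every vertex outside $Z$ has fewer than $4t$ neighbors in $R$. We choose $2t$ further vertices $x\in R$ and their sets $Y_x\subseteq R$ one at a time. At each step, let $A$ consist of the vertices outside $R\cup Z$ and the vertices of $R$ used so far. Then $|A|\leq|W|+14t^2\leq\eps n/20$. So at most $4t|A|/(\eps t/2)\leq2n/5$ vertices of $R$ have at least $\eps t/2$ neighbors in $A$. Since $|R-A|>n/2$, some $x\in R-A$ has at least $(1+\eps/2)t$ neighbors in $Z\cup(R-A)$. Let $Y_x$ consist of $2t$ of its neighbors in $R-A$, or all of them if there are fewer.
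\end{proof}

Let $Y:=\bigcup_{x\in X}Y_x$ and $A_0:=X\cup Y$. Then $|A_0|\leq M$.

\begin{claim}\label{routing}
There is a set $Y^-\subseteq Y$ with $|Y^-|\leq\eps^2t^2/16$ such that any disjoint pairs of vertices of $Y-Y^-$ can be joined by disjoint paths whose interiors avoid $A_0$.
\end{claim}

\begin{proof}
By Lemma~\ref{prune} there is $A_1\supseteq A_0$ with $|A_1|\leq3M/\alpha$ such that, in $H_1:=H-A_1$, every set $P$ with $|P|\leq n/2-2M/\alpha$ has at least $\alpha|P|/2$ neighbors. Let $Y^-$ be a maximal subset of $Y$ with $|N(Y^-)-A_1|\leq\Lambda|Y^-|/2$. Since $|N(Y^-)|\geq\Lambda|Y^-|$, we have $|Y^-|\leq2|A_1|/\Lambda\leq\eps^2t^2/16$. By maximality,
\begin{equation}\label{eq:terminals}
|N(P)-A_1|\geq\Lambda|P|/2\qquad\text{for every }P\subseteq Y-Y^- .
\end{equation}

Let $w:=\lfloor11\alpha^{-1}\log n\rfloor$, so that $\Lambda\geq100w/\alpha$ and $n\geq100wM/\alpha$. Given disjoint pairs $\{a_i,b_i\}$ in $Y-Y^-$, let $\mathcal H_i$ consist of the vertex sets of the paths in $H-A_0$ that have at most $w$ vertices and join $N(a_i)$ to $N(b_i)$. It suffices to check the hypothesis of Theorem~\ref{haxell}. So let $J$ be a non-empty set of indices, and let $U\subseteq V(H)$ with $|U|\leq2w|J|\leq2wM$.

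Apply Lemma~\ref{prune} to $H_1$ and $U-A_1$. We obtain $A_2\supseteq U-A_1$ with $|A_2|\leq12w|J|/\alpha$ such that, in $H_2:=H_1-A_2$, every set $P$ with $|P|\leq n/4$ has at least $\alpha|P|/4$ neighbors. By \eqref{eq:terminals}, at most $2|A_2|/\Lambda<|J|$ vertices of $Y-Y^-$ have no neighbor in $H_2$. So for some $i\in J$, the vertices $a_i$ and $b_i$ have neighbors $a$ and $b$ in $H_2$.

Grow a ball around $a$, first in $H_2$ until it has more than $n/4$ vertices, and then in $H-(A_0\cup U)$. Since $|A_0\cup U|\leq3wM\leq\alpha n/8$, its size increases by a factor of at least $1+\alpha/4$ at every step until it exceeds $n/2$. This takes at most $5\alpha^{-1}\log n$ steps. The same holds for $b$, and the two balls meet. So some member of $\mathcal H_i$ avoids $U$.
\end{proof}

Call $x\in X$ \emph{spoiled} if $|Y_x\cap Y^-|>\eps t/4$. At most $\eps t/4$ vertices are spoiled. Choose a set $X^*$ of $t$ unspoiled vertices of $X$, with as many as possible from $Z$. Every $x\in X^*$ satisfies
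\[
|Y_x-Y^-|+|N(x)\cap X^*|\geq t .
\]
This is clear for $x\in Z$. If $x\notin Z$, then $X^*$ contains every unspoiled vertex of $Z$, so the left side is at least $(1+\eps/2)t-\eps t/4-\eps t/4$. Hence, for each non-adjacent pair $x,x'\in X^*$, we can choose one vertex from $Y_x-Y^-$ and one from $Y_{x'}-Y^-$, with no vertex chosen twice. Joining these pairs by Claim~\ref{routing} gives a $K_t$-subdivision.
\end{proof}

The next lemma is the only result of this section that is used later.

\begin{lemma}\label{clustered}
There is a number $\eta\in(0,1)$ with $\eta=\Omega(\eps^5/\log^3s)$ such that the following holds. Let $H$ be a graph with $n\geq1$ vertices, no $K_t$-subdivision and no $K_{2h}$-minor. Let $F\subseteq V(H)$, and suppose that every vertex outside $F$ has degree at least $(1+\eps)t$. Then there is a set $U\subseteq V(H)-F$ such that every component of $H[U]$ has at most $M$ vertices and
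\[
|U|\geq\eta\Big(\frac n2-\frac{80}{\eps}|F|\Big).
\]
\end{lemma}

\begin{proof}
Define
\[
\gamma:=\frac{80}{\eps},\qquad \beta(n):=\frac12+\frac{\log s}{2\log(sn)},\qquad \alpha(n):=\frac{\log s}{20\gamma\log^2(sn)} .
\]
Then $\beta$ is decreasing, $\frac12<\beta(n)\leq1$, and $\alpha(n)\leq\frac12$. Also $\beta(n')\geq\beta(n)+2\gamma\alpha(n)$ whenever $1\leq n'\leq3n/4$.

Suppose that an $n$-vertex graph with no $K_{2h}$-minor is an $\alpha(n)$-expander. If $(A,A')$ is the separation from Theorem~\ref{separator} and $S=A\cap A'$, then the smaller of $A-S$ and $A'-S$ has between $n/3-|S|$ and $n/2$ vertices. So $\alpha(n)n/6\leq|S|\leq(2h)^{3/2}\sqrt n$. This implies $\log n=O(\log s)$, and hence $\alpha(n)=\Omega(\eps/\log s)$. We can therefore fix $\Lambda=O(\eps^{-4}\log^3s)$ that is large enough for Lemma~\ref{expander} for all such graphs. Let $\eta:=\eps/(80(\Lambda+1))$.

We prove by induction on $n$ that $U$ can be found with $|U|\geq\eta(\beta(n)n-\gamma|F|)$. We may assume that $|F|<n/\gamma$, since otherwise $U=\emptyset$ works.

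First suppose that $H$ is not an $\alpha(n)$-expander. Choose $P$ with $|P|\leq n/2$ such that $S:=N(P)$ has size less than $\alpha(n)|P|$. Apply induction to $H[P\cup S]$ with the set $(F\cap P)\cup S$, and to $H-P$ with the set $(F-P)\cup S$. The first graph has at most $3n/4$ vertices. The two sets obtained lie in $P$ and in $V(H)-N[P]$, so no edge joins them. Their union has size at least
\[
\eta\big((\beta(n)+2\gamma\alpha(n))|P|+\beta(n)(n-|P|)-\gamma|F|-2\gamma|S|\big)\geq\eta(\beta(n)n-\gamma|F|).
\]

Now suppose that $H$ is an $\alpha(n)$-expander. Start with $W:=F$ and $U:=\emptyset$. While some $P\subseteq V(H)-W$ has $|P|\leq M$ and $|N(P)|<\Lambda|P|$, add $P$ to $U$ and add $N[P]$ to $W$. No edge joins two of the chosen sets, so the components of $H[U]$ have at most $M$ vertices. At the end, $|W|>\eps n/40$ by Lemma~\ref{expander}. Hence $(\Lambda+1)|U|\geq|W|-|F|\geq\eps n/80$, so $|U|\geq\eta n$.
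\end{proof}

\section{Levels and Regions}\label{sec:layers}

Let $G$ be a non-empty graph with no $K_t$-subdivision. Fix a set $I$ as in Theorem~\ref{structure}, and let $B:=N_G(I)$. Define the following:
\begin{itemize}
\item Let $d=O(h^2)$ be an integer, with $d\geq t$, such that every $n$-vertex graph with no $K_h$-subdivision has at most $dn$ edges (Theorem~\ref{density}).
\item Let $\rho:=2M$, $b:=2d\rho+1$ and $\sigma:=2db$. All three are $s^{O(1)}$.
\item Let $\delta:=\eps/2560$, and let $D$ be the least integer with $(1+\delta)^D\geq4s\sigma/\delta$. Then $D=O(\eps^{-1}\log s)$.
\item Let $x:=24b^2ds$ and $\ell:=16bd\,x^{D+1}$. Then $\log\ell=O(\eps^{-1}\log^2s)$.
\end{itemize}
A \emph{ball} is a connected set $C\subseteq I$ such that $G[C]$ has radius at most $\rho$.

The next lemma assigns levels to the vertices of $I$. Liu and Luo~\cite[Lemma~3.2]{LL}, building on the quasi-tree-partitions of Liu and Wood~\cite{LWq}, obtained (L1) for single vertices and (L3) with $D=0$, and we use their counting. The argument for (L2) is modeled on the closure lemma of Drange et al.~\cite{Drange}. It is essential later that $\sigma$ does not depend on $D$.

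\begin{lemma}\label{layers}
There is a function $\lambda:I\to\{0,1,2,\dots\}$ such that the sets $X_j:=\{v\in I:\lambda(v)\geq j\}$, for $j\in\mathbb Z$, satisfy the following:
\begin{itemize}
\item[\rm(L1)] For $j\geq1$, every ball disjoint from $X_j$ has at most $s$ neighbors in $B\cup X_{j+1}$.
\item[\rm(L2)] For $j\geq1$, every ball disjoint from $X_j$ has at most $\sigma$ neighbors in $X_j$.
\item[\rm(L3)] Every $v\in I$ has at most $\ell$ neighbors in $X_{\lambda(v)-D}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $X_j=I$ for $j\leq0$ and $X_j=\emptyset$ for $j\geq1$. To \emph{raise} a set to $j$ is to add it to each of $X_1,\dots,X_j$. For each $j\geq1$ we keep a partition of $X_j$ into connected \emph{cells}. Apply the following rules, for any $j\geq1$, for as long as possible.
\begin{enumerate}
\item If a ball disjoint from $X_j$ has at least $t$ neighbors in $B\cup X_{j+1}$, take a connected subset of size at most $b$ with the same property, and raise it to $j$.
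\item If a ball disjoint from $X_j$ is adjacent to at least $2d$ cells of $X_j$, take a connected subset of size at most $b$ with the same property, raise it to $j$, and make it a cell of $X_j$.
\item If $v\in X_{j-1}-X_j$ has more than $\ell$ neighbors in $X_{j-1-D}$, raise $\{v\}$ to $j$.
\end{enumerate}
The subsets in Rules 1 and 2 exist: take at most $2d$ shortest paths from the center of the ball. A vertex that enters $X_j$ other than by Rule 2 with index $j$ becomes a cell of $X_j$ by itself; call such a cell \emph{plain}. When no rule applies, (L1)--(L3) hold. So it remains to show that the process stops.

Consider any moment. Let $n_j:=|X_j|$, and for $j\geq1$ let $p_j$ and $c_j$ be the numbers of plain and other cells of $X_j$. Contracting the cells gives a minor of $G[I]$ with $p_j+c_j$ vertices and at least $2dc_j$ edges. So $c_j\leq p_j$, and hence $n_j\leq2bp_j$.

We next bound $p_j$. At most $n_{j+1}$ plain cells come from rules with a larger index. The sets raised by Rule 1 with index $j$ are disjoint, and there are none unless $n_{j+1}\geq1$, since $|B|<s$. At most $n_{j+1}$ of them meet $X_{j+1}$. By Lemma~\ref{counting}, at most $d(|B|+n_{j+1})\leq ds\,n_{j+1}$ do not. The vertices raised by Rule 3 with index $j$ have degree more than $\ell$ in $G[X_{j-1-D}]$, so there are at most $2dn_{j-1-D}/\ell$ of them. Altogether $p_j\leq3bds\,n_{j+1}+2dn_{j-1-D}/\ell$. By the choice of $x$ and $\ell$,
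\[
x^jn_j\leq\tfrac14x^{j+1}n_{j+1}+\tfrac14x^{j-1-D}n_{j-1-D}\qquad\text{for }j\geq1 .
\]
So the maximum of $x^jn_j$ over $j\in\mathbb Z$ is attained at some $j\leq0$, and equals $|I|$. Hence $X_j=\emptyset$ whenever $x^j>|I|$. Every step enlarges some $X_j$, so the process stops.
\end{proof}

Fix such a function $\lambda$, and call $\lambda(v)$ the \emph{level} of $v$. By (L1), a vertex of level $j$ has at most $s$ neighbors in $B\cup X_{j+2}$. Let $\Delta$ and $r$ be as in Lemma~\ref{sparse} for our values of $h$ and $\ell$. Then $\Delta=O(\log s)$ and $r=O(\eps^{-1}\log^3s)$. In particular, $\Delta\leq\rho$ and $3r\leq s$.

\begin{lemma}\label{regions}
For each $j\geq0$, the vertices of level $j$ can be partitioned into non-empty sets, called the \emph{regions of level $j$}, such that:
\begin{itemize}
\item[\rm(R1)] Each region of level $j$ has at most $\ell^{\Delta+1}$ vertices, and at most $\sigma$ neighbors in $X_{j+D+1}$.
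\item[\rm(R2)] If $v\in I$ and $|\lambda(v)-j|\leq D$, then $N_G[v]$ meets at most $r$ regions of level $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the graph on $X_{j-D}-X_{j+D+1}$ formed by the edges of $G$ within this set that have an end of level $j$. By (L3), $F$ has maximum degree at most $\ell$. Apply Lemma~\ref{sparse} to $F$, and let the regions be the non-empty intersections of the parts with $X_j-X_{j+1}$. Then (R2) holds. Each region is contained in the set of vertices within distance $\Delta$ in $F$ of one of its vertices. That set has size at most $\ell^{\Delta+1}$, and it is a ball disjoint from $X_{j+D+1}$. So (R1) follows from (L2).
\end{proof}

\section{Coloring}\label{sec:color}

We keep the notation of Section~\ref{sec:layers}, and let $\eta$ be as in Lemma~\ref{clustered}. The plan is to color $I$ in blocks. A block is either a single vertex, colored greedily, or a subset of a region, colored from a small random palette. The following lemma provides an order in which this works. Let
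\[
r':=\big\lceil1+8\eta^{-1}(\Delta+1)\log\ell\big\rceil=O(\eps^{-6}\log^6s).
\]

\begin{lemma}\label{order}
There is an ordered partition of $I$ into \emph{blocks}, each of which is designated \emph{single} or \emph{regional}, such that:
\begin{itemize}
\item[\rm(B1)] A single block has one vertex. A regional block is contained in a region, and no region contains two regional blocks.
\item[\rm(B2)] Each regional block has a partition into at most $r'$ sets, each of which induces a graph whose components have at most $M$ vertices.
\item[\rm(B3)] For each $v\in I$, all but at most $(1+\eps)t$ of the neighbors of $v$ that lie in $B$ or in earlier blocks belong to regional blocks whose level is within $D$ of $\lambda(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
We produce the blocks in reverse order. Throughout, $K$ is the set of vertices not yet dealt with, and each region is \emph{open} or \emph{closed}. Initially $K=I$ and all regions are open. A vertex $v\in I$ is \emph{delayed} if it has a neighbor in an open region of level less than $\lambda(v)-D$. We use three operations.
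\begin{itemize}
\item[(O1)] Suppose that $v\in K$ is not delayed and has fewer than $(1+\eps)t$ neighbors in $K\cup B\cup X_{\lambda(v)+D+1}$. Delete $v$ from $K$, and output the single block $\{v\}$.
\item[(O2)] Suppose that $Q$ is a region and $U$ is a non-empty subset of $K\cap Q$ such that $|U|\geq\frac\eta8|K\cap Q|$ and the components of $G[U]$ have at most $M$ vertices. Delete $U$ from $K$, and \emph{mark} its vertices.
\item[(O3)] Suppose that $Q$ is an open region of level $j$, no vertex of $Q$ is delayed, and $N_G[Q]\cap K\subseteq X_{j+2}$. Close $Q$, and output its marked vertices (if there are any) as a regional block.
\end{itemize}
Closed regions are disjoint from $K$. Each operation shrinks $K$ or closes a region.

\begin{claim}\label{progress}
If some region is open, then some operation applies.
\end{claim}

\begin{proof}
If $K=\emptyset$, then (O3) applies to an open region of least level. So assume that $K\neq\emptyset$ and that neither (O1) nor (O3) applies. We show that (O2) applies.

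Let $K_j:=K-X_{j+1}$ and $n_j:=|K_j|$. Let $i$ be the least integer with $n_i>0$ and $n_{i+1}\leq(1+\delta)n_i$. Then
\begin{equation}\label{eq:window}
n_j\leq(1+\delta)^{j-i}n_i\qquad\text{for all }j\leq i .
\end{equation}

We first show that few vertices of $K_i$ are delayed. Let $o_j$ be the number of open regions of level at most $j$. By (R1), at most $\sigma o_{j-D-1}$ vertices of level at most $j$ are delayed. Since (O3) does not apply, each open region of level at most $j$ either contains one of these vertices, or meets $N_G[v]$ for some $v\in K_{j+1}$ and has level at least $\lambda(v)-1$. By (R2) and (L1), each $v$ accounts for at most $3r+s\leq2s$ regions of the second kind. So
\[
o_j\leq2s\,n_{j+1}+\sigma o_{j-D-1}.
\]
Since $o_j=0$ for $j<0$ and $(1+\delta)^D\geq2\sigma$, induction and \eqref{eq:window} give $o_j\leq4s(1+\delta)^{j+1-i}n_i$ for all $j\leq i-1$. The number of delayed vertices in $K_i$ is therefore at most
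\[
\sigma o_{i-D-1}\leq4s\sigma(1+\delta)^{-D}n_i\leq\delta n_i .
\]

We now find a set $U\subseteq K_i$ with $|U|\geq\eta n_i/8$ such that the components of $G[U]$ have at most $M$ vertices. Let $K^*$ be the union of the vertex sets of the components of $G[K_i]$ that have more than $M$ vertices. If $|K^*|\leq n_i/2$, take $U:=K_i-K^*$. So assume that $|K^*|>n_i/2$.

Choose a maximal set of vertices that are pairwise at distance more than $2M$ in $G[K^*]$. Their neighborhoods of radius $M$ in $G[K^*]$ are disjoint, and each has more than $M$ vertices. Their neighborhoods of radius $2M=\rho$ cover $K^*$. Thus $K^*$ is a union of at most $n_i/M$ balls disjoint from $X_{i+1}$. By (L1), $K^*$ has at most $sn_i/M\leq\delta n_i$ neighbors in $B\cup X_{i+2}$. Every other neighbor of $K^*$ in $K$ has level $i+1$, and there are at most $n_{i+1}-n_i\leq\delta n_i$ of these. So the set
\[
F_0:=N_G(K^*)\cap(K\cup B\cup X_{i+2})
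\]
has size at most $2\delta n_i$.

Let $H:=G[K^*\cup F_0]$. Since $|B|<s\leq h$, this graph has no $K_{2h}$-minor. Let $F$ consist of $F_0$ and the vertices of $K^*$ that are delayed or have level at most $i-D$. By \eqref{eq:window}, $n_{i-D}\leq\delta n_i$, so $|F|\leq4\delta n_i$. Let $v\in V(H)-F$. Then $\lambda(v)+D+1\geq i+2$. Since (O1) does not apply, $v$ has at least $(1+\eps)t$ neighbors in $K\cup B\cup X_{i+2}$, and all of them lie in $H$. Lemma~\ref{clustered} now gives a suitable set $U\subseteq K^*$, with
\[
|U|\geq\eta\Big(\frac{n_i}4-\frac{80}\eps\cdot4\delta n_i\Big)=\frac{\eta n_i}8 .
\]

The sets $K\cap Q$, for the regions $Q$ of level at most $i$, partition $K_i$. So some such region satisfies $|U\cap Q|\geq\frac\eta8|K\cap Q|>0$, and (O2) applies to $U\cap Q$.
\end{proof}

Apply the operations until all regions are closed. Then $K=\emptyset$, so the blocks partition $I$. Order them in reverse order of output. Clearly (B1) holds. Each use of (O2) on a region $Q$ multiplies $|K\cap Q|$ by at most $1-\eta/8$. By (R1) this happens at most $r'$ times, which gives (B2).

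To prove (B3), consider the moment at which the block containing $v$ is output. Each neighbor of $v$ in an earlier block is output later, so it is either in $K$ or is a marked vertex of an open region. In the second case its level is at least $\lambda(v)-D$, because $v$ is not delayed. If $\{v\}$ is a single block, then the exceptions in (B3) lie in $K\cup B\cup X_{\lambda(v)+D+1}$, and (O1) bounds their number. If $v$ is in a regional block, then by (O3) the exceptions lie in $B\cup X_{\lambda(v)+2}$, so there are at most $s$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $\eps$ by 4, we may assume that $\eps$ is in the range fixed in Section~\ref{sec:sets} and that $k\geq(1+4\eps)s$. Then $k\geq(1+3\eps)t$, and so $k-(1+\eps)t\geq\eps k$. Define
\[
R:=(2D+1)r=O(\eps^{-2}\log^4s),\qquad p:=\frac{\eps}{4Rr'}=\Omega\Big(\frac{\eps^9}{\log^{10}s}\Big),\qquad c:=\Big\lceil\frac{4M}{p\eps k}\Big\rceil .
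\]
These numbers depend only on $s$, $\eps$ and $k$, and $c$ is at most the bound in the theorem if $C$ is large enough. We prove by induction on $|V(G)|$ that $G$ can be colored with clustering $c$ from any lists $L(v)$ of size $k$.

Let $I$ and $B$ be as above, and color $G-I$ by induction. Then color the blocks from Lemma~\ref{order} in order. When a block is reached, call a color in $L(v)$ \emph{available} for a vertex $v$ of the block if no neighbor of $v$ in $B$ or in an earlier block has that color. Each vertex will receive an available color. So every monochromatic component will lie in $G-I$ or in one block. We maintain the following property:
\begin{itemize}
\item[$(*)$] If a regional block lies in a region $Q$ of level $j$, then for every $z\in N_G[Q]\cap I$ with $|\lambda(z)-j|\leq D$, the block uses at most $\eps k/(2R)$ colors from $L(z)$.
\end{itemize}
By (R2) and (B1), a vertex $v$ has neighbors in at most $R$ regional blocks whose level is within $D$ of $\lambda(v)$. So by (B3) and $(*)$, the number of colors available for $v$ is at least
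\[
k-(1+\eps)t-R\cdot\frac{\eps k}{2R}\geq\frac{\eps k}2 .
\]
In particular, single blocks can be colored.

Now consider a regional block in a region $Q$, and let $U_1,\dots,U_m$ be its partition from (B2), where $m\leq r'$. Independently for each color, allot the color to at most one of $U_1,\dots,U_m$, choosing each of them with probability $p$. We want the following:
\begin{enumerate}
\item For each $a\in[m]$ and $v\in U_a$, at least $p\eps k/4$ of the colors available for $v$ are allotted to $U_a$.
\item For each $z$ as in $(*)$, at most $\eps k/(2R)$ colors in $L(z)$ are allotted.
\end{enumerate}
The expected number in the first requirement is at least $p\eps k/2$, and in the second it is at most $pr'k=\eps k/(4R)$. By the Chernoff bounds, each individual requirement fails with probability at most
\[
e^{-p\eps k/16}=\exp\big(-\Omega(\eps^{10}s/\log^{10}s)\big).
\]
By (R1) and (L3), the number of requirements is at most $(\ell+2)\ell^{\Delta+1}=\exp(O(\eps^{-1}\log^3s))$. Since $\eps^{11}s=\Omega(s^{1/12})$ and $s$ is large, some allotment satisfies all of them.

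Color the vertices of each $U_a$ one at a time. Give $v$ a color that is available for $v$ and allotted to $U_a$, and subject to this is used least so far in the component of $G[U_a]$ containing $v$. That component has at most $M$ vertices, and $v$ has at least $p\eps k/4$ choices. So no color is used more than $c$ times in it. Different sets $U_a$ use different colors, so every monochromatic component in the block has at most $c$ vertices. The second requirement gives $(*)$. This completes the induction.
\end{proof}

It remains to prove the lower bound.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $n:=\lfloor t^2/6\rfloor$ and $a:=\lceil3\log_2n\rceil$. Let $G$ be the random graph on $n$ vertices with edge probability $\frac12$. The probability that some $t$ vertices span at most $t^2/5$ non-adjacent pairs is at most $n^te^{-\Omega(t^2)}$. The probability that no edge joins some two disjoint sets of size $a$ is at most $n^{2a}2^{-a^2}$. Both tend to $0$, so for large $s$ we can fix a graph $G$ for which neither event occurs. A $K_t$-subdivision in $G$ would need more than $t^2/5>n$ subdividing vertices, so there is none.

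Let $k\leq n/(3a)$. Every $k$-coloring of $G$ has a color class of size $n'\geq n/k$. Suppose that all components induced by this class have at most $n'/3$ vertices. Then the class splits into two sets of size at least $n'/3\geq a$ with no edge between them, which is impossible. So some monochromatic component has more than $n/(3k)$ vertices.
\end{proof}

\end{document}
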